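# Self-induced switchings with prescribed patterns and statistics on undirected networks of FitzHugh–Nagumo units

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that unweighted, undirected networks of diffusively coupled FitzHugh–Nagumo units with slow recovery can switch autonomously between any finite number of prescribed firing patterns. The switching takes place on a uniformly hyperbolic chaotic saddle with an arbitrarily small escape rate. The natural measure of the saddle approximates any given stationary firing statistics that respects the refractory time. The patterns consist of full-amplitude spikes and occupy all but an arbitrarily small fraction of the network. As a special case, we obtain the switching between low-amplitude oscillations, waves, and extreme events that Ansmann, Lehnertz, and Feudel found numerically, together with its transition probabilities and lifetime distributions.

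## I. Introduction

Many extended systems alternate irregularly between collective states while their parameters remain fixed. Such metastable behavior is of particular interest in neuroscience [2], and it keeps appearing in simulations of oscillator networks [3, 4].

Ansmann, Lehnertz, and Feudel [1] observed it in a deterministic small-world network of FitzHugh–Nagumo units. Their network switches between three patterns: low-amplitude oscillations, waves, and extreme events. The first two have nearly exponential lifetimes, and the order of the patterns fits a second-order Markov chain. The authors attributed this to a chaotic saddle that contains all three patterns. Their evidence is numerical, and they left open the roles of system size and of other coupling topologies.

Three lines of rigorous work come close to this phenomenon:

- Prescribed transition graphs can be realized as heteroclinic or excitable networks [5, 6]. The vector field is designed for the purpose, and in Ref. [5] the random switching is supplied by noise.
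- Centralized Hopfield networks realize any structurally stable dynamics, and a few hubs can control the remaining nodes [7]. This uses directed connections of both signs.
- Chaos has been established for diffusively coupled systems near an equilibrium [8] and studied in the singular limit of forced relaxation oscillators [9, 10]. These results do not prescribe large-amplitude collective patterns.

In this paper we prove that the equations of Ref. [1] possess chaotic saddles of the proposed kind. We also show that neither the number of patterns, nor their spatial form, nor the Markov property is a restriction. The main obstacle is that connections are reciprocal: a small subnetwork must steer a much larger one and withstand its reaction.

In Sec. II we state the result. In Sec. III we build a source of chaos from the available connections and inhomogeneities, and in Sec. IV we encode the desired statistics in it. In Sec. V we construct the network and its saddle. Section VI discusses the scope of the result.

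## II. Model and main result

We consider

$$\dot x_i=f(x_i)-y_i+k\sum_{j=1}^nA_{ij}(x_j-x_i),\qquad \dot y_i=b_ix_i-cy_i,\tag{1}$$

where $f(x)=x(a-x)(x-1)$ and $A$ is the adjacency matrix of a simple undirected graph. This is the model of Ref. [1], with the normalization of the coupling absorbed in $k$. We keep $a=-0.0276$ and write $q=1+a$, $r=q/3$, and $\beta_i=b_i/c$.

Reference [1] uses $c=0.02$ and $\beta_i\in[0.3,0.7]$. We fix any $\beta$ in this interval and treat $c$ as small. A prime denotes differentiation with respect to the slow time $s$, which is $c$ times the original time.

The *spike* $\Phi(s)$ vanishes for $s<0$ and jumps to $q$ at $s=0$. It then obeys

$$\Phi'=\frac{\beta-q\Phi+\Phi^2}{2q-3\Phi}\tag{2}$$

until it reaches $2q/3$ at a time $\theta_e$. There it jumps to $-q/3$, follows Eq. (2) until it reaches $0$ at a time $\theta$, and stays at $0$. For $\beta>2q^2/9\approx0.21$, both times are finite, and they decrease strictly to zero as $\beta$ grows.

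We divide slow time into *ticks* of length $P$ and fix an integer $R$ with $RP>\theta$. A *raster* on $M$ groups is a sequence $(S_t)_{t\in\mathbb Z}$ of subsets of $\{1,\dots,M\}$ with $S_t\cap S_{t'}=\emptyset$ for $0<|t-t'|<R$. The set $S_t$ lists the groups that fire at tick $t$.

By a *chaotic saddle* we mean a compact, locally maximal, uniformly hyperbolic set that is not an attractor and whose return map is conjugate to a mixing subshift of finite type with positive entropy. Let $\varphi$ be minus the logarithm of the unstable expansion per return. The volume of initial conditions that stay near the saddle for $t$ returns decays at the exponential rate $\gamma>0$, where $-\gamma$ is the pressure of $\varphi$ [11]. The unique equilibrium state of $\varphi$ is the *natural measure*. It governs time averages along long transients [12].

**Theorem.** *Let $P$ be sufficiently small and $RP>\theta$. Take any $M,N\in\mathbb N$, any $\eta>0$, and any stationary random raster on $M$ groups. For every sufficiently small $c>0$, there are a connected graph, $k>0$, and $b_i>0$ such that Eq. (1) has a chaotic saddle $\Lambda$ with the following properties.*

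1. *There are $M$ groups of equal size (the medium) that contain at least a fraction $1-\eta$ of all units. Their units have $|\beta_i-\beta|<\eta$.*
2. *Every trajectory on $\Lambda$ determines times $s_t$, one per return, with $|s_{t+1}-s_t-P|<\eta$, and a raster $(S_t)$. For each unit in group $j$, the graph of $x_i(s)$ is within Hausdorff distance $\eta$ of the graph of $\sum_{t:\,j\in S_t}\Phi(s-s_t)$, with jumps drawn as vertical segments.*
3. *Under the natural measure, the law of any $N$ consecutive sets $S_t$ is within $\eta$ of the prescribed law in total variation.*
4. *The escape rate per tick satisfies $0<\gamma<\eta$.*

*These properties persist under small changes of the individual $b_i$ and coupling strengths. The number of units can be multiplied by any positive integer without changing $\gamma$ or the statistics.*

To recover the phenomenon of Ref. [1], take $P<\theta_e$ and $M\gg R$, and number the groups cyclically. Choose a stationary sequence of labels A, B, C in which C occurs in runs of exactly $R$ ticks. Let $u$ be independent of the labels and uniform on $\mathbb Z_M$. We define $S_t$ as follows.

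- **Pattern A (low-amplitude oscillations).** $S_t=\emptyset$. Once earlier spikes have ended, the medium shows only small subthreshold responses.
- **Pattern B (waves).** $S_t=\{u+t\}$. A front travels around the ring, and some group is excited at all times. Its contribution to the mean $\bar x$ of all $x_i$ is $O(R/M)$.
- **Pattern C (extreme events).** At the first tick of the run, all groups at distance at least $R$ from $u+t$ fire. None fires during the rest of the run. For large $M$ and small $\eta$, the mean $\bar x$ exceeds $0.9$.

This is a stationary raster, because an event omits every group that the front could reach less than $R$ ticks earlier or later. We may give A and B geometric lifetimes with arbitrary means and order the runs by the second-order Markov chain in Table I of Ref. [1]. The labels can be read off the raster. Hence, for large $N$ and small $\eta$, all six switchings occur on $\Lambda$, and the transition probabilities and lifetime distributions are reproduced to any desired accuracy. Further patterns and longer memories are covered in the same way.

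## III. Coupling topology and inhomogeneity

### A. Circuits and their singular limit

We begin with weighted, directed networks, whose *nodes* will later become clusters of units. A *circuit* is a finite ordered list of nodes with

$$cx_i'=f(x_i)-K_ix_i-y_i+\sum_{j<i}w_{ij}x_j,\qquad y_i'=\beta_ix_i-y_i,\tag{3}$$

where $w_{ij}\ge0$ and $K_i\ge\sum_jw_{ij}$. Each node thus has one-way diffusive links from earlier nodes and a link to a *ground* held at $x=0$. For now we allow $\beta_i=0$.

For $c\to0$, orbits consist of slow segments and jumps. We call such an orbit *regular* if three conditions hold:

- Its slow segments follow hyperbolic sinks of the fast subsystem.
- Each segment ends at a nondegenerate fold, which has one zero eigenvalue, is otherwise stable, and is reached with nonzero transversal speed.
- The fast orbit leaving the fold converges to a hyperbolic sink.

**Lemma 1.** *Near a compact family of regular orbits, the singular return map depends continuously in $C^1$ on smooth perturbations of the equations. As $c\to0$, orbits converge to the singular ones, and the return map converges in $C^1$ to the singular return map.*

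This is classical [13, 14], and the Appendix gives the argument.

Let $\mathsf J$ be the Jacobian of the fast subsystem and $\mathsf B=\operatorname{diag}(\beta_i)$. A variation $\zeta$ of $y$ evolves between jumps and across jumps according to

$$\zeta'=(\mathsf B\mathsf J^{-1}-1)\zeta,\qquad \zeta_+=\zeta_-+(y'_+-y'_-)\,\frac{\ell\cdot\zeta_-}{\ell\cdot y'_-}.\tag{4}$$

Here $\ell$ is the left null vector of $\mathsf J$ at the fold. The singularity $\|\mathsf J^{-1}\|=O(|s-s_{\rm fold}|^{-1/2})$ is integrable.

All weights are nonnegative, so the fast subsystem is cooperative. During a jump, all $x_i$ therefore move monotonically in one direction. Each stops at the first zero of its fast equation, evaluated with its final input. Jumps induced in this way are known as fast threshold modulation [16].

*Battery* – The first node has $K=\beta=0$ and rests at $(x,y)=(1,0)$. It supplies constant inputs.

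*Cusp nodes* – For $K=3r^2-a-3h^2$ and $z=x-r$, the fast equation becomes

$$cz'=3h^2z-z^3+C+\sum_jw_jz_j-y.\tag{5}$$

If $h\le1/20$ and $\sum_jw_j\le1/20$, every $C\in[-1/100,1/10]$ is available. Indeed, the required battery weight $C+r^3-3h^2r-r\sum_jw_j$ lies in $(0,0.14)$, whereas $K>0.33$.

### B. Threshold nodes

A *threshold node* has $K=\kappa-a$ with small $\kappa>0$, a fixed $\beta>2q^2/9$, and an input $\kappa^2U(s)/(4q)$. We put $V=4qy/\kappa^2-U$. We say that the node *fires* when it jumps to its right branch.

**Lemma 2.** *Let $U$ be uniformly bounded, with boundedly many jumps per tick, and equicontinuous between them as $\kappa\to0$. In the singular system, the following hold up to errors that vanish with $\kappa$.*

*(a) On the left branch, $x=O(\kappa)$ while $V$ is bounded. A jump of $U$ by $\Delta$ replaces $V$ by $V-\Delta$, and the node fires exactly if the result is below $-1$. Between jumps, $V$ relaxes to $0$ according to*

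$$\frac{dV}{d\tau}=1-\sqrt{1+V},\qquad \tau=\frac{2\beta s}{\kappa}.\tag{6}$$

*(b) After firing, $x$ follows the spike for this $\beta$, and the node is back at rest after the time $\theta$.*

*(c) Suppose $U'$ is bounded near the node's downward jump. Then the derivative of $y$ with respect to its initial value is bounded over each tick. It tends to zero over any bounded interval that contains a fixed positive time at rest.*

*Proof.* The fast equation is $cx'=-\kappa x+qx^2-x^3-\kappa^2V/(4q)$. With $x=\kappa\chi/(2q)$, its zeros near $0$ satisfy $V=\chi^2-2\chi+O(\kappa)$. The left branch is thus $\chi=1-\sqrt{1+V}+o(1)$, and it ends at $V=-1+O(\kappa)$. The slow equation reads

$$\frac{d(V+U)}{d\tau}=\chi-\frac{\kappa(V+U)}{2\beta}.$$

On bounded $\tau$-intervals without jumps, $U$ is constant up to $o(1)$. Since $0$ attracts all $V>-1$ under Eq. (6), claim (a) follows.

Away from $x=0$, the terms in $\kappa$ are a small perturbation of $y=qx^2-x^3$, $y'=\beta x-y$, which gives Eq. (2). On the left branch with $\kappa^2\ll y\ll1$, the quantity $\sqrt y$ decreases at a rate bounded away from zero. The final approach to rest therefore takes a vanishing time, which proves (b).

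For (c), the coefficient $\beta/(-\kappa+2qx-3x^2)-1$ in Eq. (4) is negative on both stable branches, and it is of order $-1/\kappa$ at rest. The time of the upward jump is set by the input, so that jump contributes no factor. The downward jump contributes a bounded ratio of speeds. ∎

### C. A source of chaos

For $0<\mu<1$, let $\nu=1+\mu^{-1}+\mu^{-2}$ and

$$T(\xi)=\begin{cases}1+\mu\xi,&\xi\le0,\\ 1-\nu\xi,&\xi\ge0.\end{cases}\tag{7}$$

**Lemma 3.** *For every sufficiently small $P$, there are $\mu\in(0,1)$ and circuits with a clock of period $P$ in which the singular return map of one node, suitably rescaled, tends to $T$ in $C^1$ on compact subsets of $\{\xi\ne0\}$. The corresponding orbits are regular.*

The proof produces a border collision in the sense of Ref. [17].

*Proof.* *Clock* – Take a cusp node with only the battery as input, $\beta=1/10$, and $C=r/10$. On its branches, $y'=z(1/10-3h^2+z^2)$ has the sign of $z$. The node thus alternates between a *high phase*, in which $z$ falls from $2h$ to $h$, and a *low phase*, in which $z$ rises from $-2h$ to $-h$. Both phases last $P/2$, where

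$$P=6\int_h^{2h}\frac{(z^2-h^2)\,dz}{z\,(1/10-3h^2+z^2)}.$$

This expression takes all small positive values as $h\to0$. From now on, $h$ refers to the clock.

*Square wave* – Pass the clock's signal through a chain of nodes with $\beta=0$, $K=2r^2-a+1$, and input weight $1$. Each has a unique, stable fast equilibrium, given by

$$z_{\rm in}=z_{\rm out}\,(1-r^2+z_{\rm out}^2).$$

The map $z_{\rm in}\mapsto z_{\rm out}$ has hyperbolic attracting fixed points $\pm r$, and their basins are the two open half-lines. As the chain grows, its output tends uniformly to a square wave with levels $\pm r$. The convergence is $C^1$ away from the ends of the phases.

*Chaotic node* – Drive a cusp node with the exact square wave, using a weight $w$. Give it $\beta=1/10$ and the cubic $48d^2z-z^3$, where $d=1/100$. Let $y_*=C+wr-128d^3$ be the value of $y$ at its left knee during the high phase. We vary the parameters $(y_*,w)$ near $\big((r-d)/10,\;324d^3/r\big)$.

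For these central values and $y=y_*$, the knee is at $z=-4d$ and the right branch is at $z=8d$. In the low phase, the only equilibrium is $z=-10d$. The velocities $y'$ at these three points are $-v_0$, $v_1$, and $-v_2$, with

$$(v_0,v_1,v_2)=(3,9,9)\,d/10.$$

Consider the orbit that starts at $y_*$, spends the high phase on the right branch, and spends the low phase on the left branch. Let $\delta$ be its net displacement in $y$, and let $\mu=1+O(P)<1$ be the derivative of this passage. We impose

$$\delta/P=0,\qquad v_1/v_0=\mu^{-1}+\mu^{-2}+\mu^{-3}.$$

Both conditions are smooth at $P=0$, where they become $v_1=v_2$ and $v_1=3v_0$. These hold at the central values. The ratio $v_1/v_0$ depends only on $y_*$, with nonzero derivative, and $\partial v_2/\partial w\ne0$. The implicit function theorem therefore solves both conditions for small $P$.

Now change $w$ slightly so that $\delta>0$, and put $\xi=(y-y_*)/\delta$ at the start of the high phase.

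- If $\xi<0$, the node jumps up at once and returns at $1+\mu\xi+o(1)$.
- If $\xi>0$, it reaches the knee and jumps after a delay $\delta\xi/v_0+o(\delta)$. It then follows the right-branch orbit with initial coordinate $-(v_1/v_0)\xi+o(1)$, and it returns at $1-\nu\xi+o(1)$.

The derivatives converge as $\delta\to0$, because the derivative of the delay with respect to $y$ is the reciprocal of the initial speed.

For fixed $\delta$, we finally replace the square wave by the output of a long chain. By Eq. (4) and dominated convergence, this changes the map little in $C^1$. The only folds are those of the clock and the chaotic node, and they occur at different times. ∎

## IV. Recurrences and lifetimes

The intervals

$$I_0=[0,1],\qquad I_1=[-\mu^{-1},0],\qquad I_2=[1-\nu,-\mu^{-1}]$$

form a Markov partition for $T$. The interval $I_0$ covers all three, while $I_2\to I_1\to I_0$. Every return to $I_0$ expands by at least $\nu\mu^2>1$.

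Itineraries are concatenations of the blocks $0$, $01$, and $021$. Under the absolutely continuous invariant measure $\pi$, these blocks are independent, with probabilities $p_j=\mu^{-j}/\nu$ for $j=0,1,2$. The Markov measure $\pi$ is the unique equilibrium state of $\varphi_0=-\log|T'|$, and its pressure is zero.

Let $\Sigma_J$ be the set of two-sided itineraries that do not contain the word $(0021)^J$. It is a mixing subshift of finite type with positive entropy, since words can be joined through blocks $01$ and $0$. Let $X_J$ be the corresponding subset of the interval. The endpoints of cylinder intervals are dense, and their itineraries end in $(0021)^\infty$. Hence $X_J$ is compact and nowhere dense, and it contains no such endpoint.

**Lemma 4.** *Given the random raster, $N$, and $\eta$, there are $J$ and a set-valued function $\Psi$, depending on finitely many future symbols, with two properties.*

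*(a) Along every orbit $(\xi_t)$ of $T$ in $X_J$, the sequence $\Psi(\xi_t)$ is a raster.*

*(b) If $\varphi$ is continuous on $\Sigma_J$ and $\|\varphi-\varphi_0\|_\infty\le1/J$, its pressure exceeds $-\eta$. Under each of its equilibrium states, $N$ consecutive values of $\Psi$ have the prescribed law up to $\eta$.*

*Proof.* We use the marker method of ergodic theory [18]. Choose a cylinder $E$ with $\pi(E)<\eta/(8(N+R))$. Let $t_E(\xi)\ge0$ be the first time at which the orbit of $\xi$ is in $E$, and choose $H$ with $\pi(t_E>H)<\eta/8$.

Since $\pi$ has no atoms, we can split $E$ into finitely many cylinders and label them with raster segments $(W_H,\dots,W_0)$. We do so such that, under $\pi(\cdot\,|E)$, the label has the law of the prescribed segment $(S_{-H},\dots,S_0)$ up to $\eta/8$. Define

$$\Psi(\xi)=W_{t_E(\xi)}\big(T^{t_E(\xi)}\xi\big)\quad\text{if }R\le t_E(\xi)\le H,$$

and $\Psi(\xi)=\emptyset$ otherwise. Two nonempty values less than $R$ ticks apart refer to the same visit to $E$ and hence to the same segment. This proves (a).

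Condition on $t_E=t$, where $N+R\le t\le H$. The next $N$ values of $\Psi$ are then $W_t,\dots,W_{t-N+1}$. The condition involves no symbols beyond the word that defines this visit to $E$, so by the Markov property it does not bias the label. The remaining values of $t_E$ have probability below $\eta/4$. By stationarity, the error under $\pi$ is less than $\eta/2$.

Itineraries in which every $J$-th block is $01$ belong to $\Sigma_J$. The weight that $\varphi_0$ gives to a block is its probability $p_j$. Summing over the free blocks shows that the pressure of $\varphi_0$ on $\Sigma_J$ is at least $(\log p_1)/J$. The pressure of $\varphi$ is therefore at least $(\log p_1-1)/J$.

Entropy is upper semicontinuous. Any limit of equilibrium states as $J\to\infty$ thus has nonnegative free energy for $\varphi_0$ and must equal $\pi$. Since $\Psi$ depends on finitely many symbols, (b) holds for large $J$. ∎

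## V. Manifolds and phase space

We now prove the theorem. Fix $\Psi$ and $X=X_J$ from Lemma 4. The Poincaré section is the level of the clock's $y$ at which $z_{\rm clock}=-7h/4$ in the low phase. On it, we describe the chaotic node by the value $\xi$ that it will have at the start of the next high phase.

We say that a return map *realizes* $X$ if it satisfies the Conley–Moser conditions [19] on finitely many disjoint boxes. Each box is an interval in $\xi$ times a cube in the other variables, and we require the following:

- Each box is stretched across its successors in $\xi$, is mapped into their interior in the other variables, and misses all other boxes.
- The derivative satisfies a hyperbolic cone condition in a suitable norm.
- The two-sided paths of boxes correspond to $\Sigma_J$.
- The logarithm of the unstable expansion, measured in $\xi$, differs from $\log|T'|$ by less than $1/J$.

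This property is open in $C^1$. For a diffeomorphism, it yields a locally maximal hyperbolic set conjugate to $\Sigma_J$.

The small parameters are chosen in this order: $\delta$ and the inverse chain length from Lemma 3, a time resolution $\lambda$, a mass ratio, the threshold parameter $\kappa$ of the medium, the mass of the ground, and $c$.

### A. Reading the chaotic state

We turn $\xi$ into a time and detect coincidences with fixed reference times, an idea that goes back to Jeffress [20].

Take cylinder intervals on which $\Psi$ is constant and which cover $X$, and let $\Psi_1,\dots,\Psi_L$ be its values on them. Choose windows $|\xi-\xi_l|<\rho_l$ such that the $l$-th window contains exactly the part of $X$ in the $l$-th cylinder. Since $X$ is nowhere dense, the centers can be taken distinct, and the centers and ends can be taken outside $X$.

*Gates* – A gate is a cusp node with $\beta=0$ and

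$$cz'=3g^2z-z^3+2g^3+\tfrac1{100}\big(z_{\rm clock}+\tfrac32h\big)-y,\qquad g^3=\frac h{1600}.$$

With $y=0$, it behaves as follows.

- It jumps from $-g$ to $2g$ at the phase $s_0$ at which $z_{\rm clock}=-3h/2$.
- When the clock jumps up, $z^3-3g^2z$ changes from $10g^3$ to $58g^3$. Both values of $z$ lie in $(2.5g,4.5g)$, so the gate rises by less than $2g$.
- When the clock jumps down, this quantity becomes $-6g^3$, and the gate returns to its left branch.

We use $L+1$ gates. For $l\ge1$, we shift the constant input of gate $l$ so that it jumps at $s_0+\lambda\xi_l$. Gate $0$ receives a weak input from the chaotic node. At phase $s_0$, that node is on its left branch, where $z$ is an asymptotically affine, decreasing function of $\xi$. With a positive weight of order $\lambda/\delta$ and a compensating constant, gate $0$ therefore jumps at $s_0+\lambda(\xi+o(1))$.

*Detectors* – Detector $l$ is a threshold node with input

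$$U=\frac2{9g}\,(x_{{\rm gate}\,0}+x_{{\rm gate}\,l}).$$

All detectors have the same $\beta_D$, so large that a spike starting near $s_0$ ends before the clock jumps up.

Each of the two gate jumps raises $U$ by $2/3+o(1)$. By Lemma 2, the first does not fire the detector. The second does so exactly if $V<-1/3$ still holds, that is, if the delay between them is less than $\tau_0\kappa_l/(2\beta_D)$, where

$$\tau_0=\int_{-2/3}^{-1/3}\frac{dV}{1-\sqrt{1+V}}.$$

We set $\kappa_l=2\beta_D\lambda\rho_l/\tau_0$. The clock's upward jump raises $U$ by less than $8/9$, and the chaotic node's own jump raises it by $o(1)$. Neither fires a detector.

Thus, for $\xi$ near $X$, exactly one detector fires per tick, namely the one whose window contains $\xi$. All others have $x=O(\lambda)$. Because $X$ avoids the centers and ends of the windows, no two folds coincide and all orbits are regular.

The derivative of the return map is triangular. Its diagonal entries are $T'+o(1)$ for the chaotic node, $e^{-P}$ for nodes with $\beta=0$, and $o(1)$ for detectors. Rescaling the variables gives the cone condition. As $\xi$-intervals, take slightly enlarged convex hulls of the parts of $X$ in sufficiently deep cylinders. Take $|V|\le1/4$ for the detectors and sufficiently small intervals for the other variables. The circuit then realizes $X$.

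### B. Reciprocal links

Give the nodes rational masses $m_i$ that decrease rapidly along the circuit. For each link, add the reverse diffusive link with the weight determined by

$$m_jw_{ji}=m_iw_{ij}.\tag{8}$$

The new weights are arbitrarily small, so $X$ is still realized by Lemma 1. We fix this network, scale its total mass below $\eta/2$, and call it the *pacemaker*.

### C. Attaching the medium

Add $M$ threshold nodes of mass $1/M$, one for each group, with a common $\kappa$. If $j\in\Psi_l$, link group $j$ to detector $l$ with weight $\kappa^2/(2q^2)$. Its input is then

$$U=\frac2q\sum_{l:\,j\in\Psi_l}x_{{\rm detector}\,l}.$$

The reverse weights given by Eq. (8) are $O(\kappa^2)$.

The values $\beta_j$ are chosen near $\beta$ at the outset, before $\delta$ and $\lambda$. We require that the phases $s_0+\theta_e(\beta_j)$ modulo $P$ differ from each other, from the section, and from the limiting phases of all pacemaker jumps. The phases $s_0+\theta(\beta_j)$ must also differ from the section. This is possible by strict monotonicity in $\beta_j$.

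The groups become degenerate as $\kappa\to0$, so Lemma 1 does not apply to this limit. We check the required properties directly.

*Boxes* – Extend each pacemaker box by one interval per group, chosen according to the number of ticks since that group last fired. We include only combinations that occur along $\Sigma_J$. If the spike is over, use $|V|\le1/4$. Otherwise use a short interval around the value of $y$ on the limiting spike, with lengths that grow by a large fixed factor from tick to tick. These lengths are fixed before $\lambda$ and are small enough to keep the above phases distinct.

*Orbits* – Let $D_j=-\kappa+2qx_j-3x_j^2$. Away from the right knee, $D_j\le-\kappa/2$ as long as $V\ge-1/2$ on the left branch. Solve for the groups' fast variables and substitute them into the pacemaker's fast equations. This changes those equations and their first two $x$-derivatives by $O(\kappa^2)$, and their $y$-derivatives by $O(\kappa)$. The pacemaker's sinks and folds therefore persist, including transversality.

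By Eq. (8), the full Jacobian is symmetrizable. Its stability is thus determined by the $D_j$ and the Schur complement. Near a group's right knee, we eliminate all other fast variables instead, which adds only an $O(\kappa^4)$ feedback to that group's equation.

A jump from a pacemaker fold is monotone. It cannot end near the fold, where the reduced equation has no other zero. Once it has left that neighborhood, it follows the unperturbed connection up to a forcing of order $\kappa^2$. Each group stops at the first zero of its own equation.

Lemma 2 now applies. The input $U$ of group $j$ jumps by approximately $2$ when a detector with $j\in\Psi_l$ fires. All its other upward jumps are $O(L\lambda)$ and hence less than $1/4$, which maintains $V\ge-1/2$. By Lemma 4(a), the group has recovered whenever a large jump arrives.

So group $j$ fires at tick $t$ exactly if $j\in\Psi(\xi_t)$. All orbits are regular, and the boxes are mapped as required.

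*Derivatives* – Write the fast Jacobian, with the pacemaker first, as

$$\mathsf J=\begin{pmatrix}\mathsf J_0&\mathsf E\\ \mathsf F&\mathsf D\end{pmatrix},\qquad \mathsf S=\mathsf J_0-\mathsf E\mathsf D^{-1}\mathsf F.$$

Here $\mathsf E,\mathsf F=O(\kappa^2)$, and $\mathsf D^{-1}=O(1/\kappa)$ away from the groups' right knees. Block inversion gives

$$\mathsf J^{-1}=\begin{pmatrix}\mathsf S^{-1}&0\\0&\mathsf D^{-1}\end{pmatrix}+O(\kappa)\,\|\mathsf S^{-1}\|.$$

The singularities of $\mathsf S^{-1}$ are uniformly integrable, so it converges in $L^1$ to its unperturbed value. Near a group's right knee, the other elimination gives a negative, uniformly integrable diagonal entry and off-diagonal blocks that vanish in $L^1$. Up to an error that vanishes in $L^1$, the differential equation in (4) thus splits into the pacemaker's equation and one contracting equation per group.

At a pacemaker fold, the groups' components of $\ell$ are $O(\kappa)$. At a group's fold, the other components of $\ell$ and the jumps of the other velocities are $o(1)$. Duhamel's formula therefore shows that the derivative of the return map is

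$$\begin{pmatrix}D\Pi_0+o(1)&o(1)\\ O(1)&\mathsf\Delta+o(1)\end{pmatrix},$$

where $\Pi_0$ is the pacemaker's return map and $\mathsf\Delta$ is diagonal and bounded.

Every group spends a fixed positive time at rest during any $R+1$ ticks. By Lemma 2(c), products of $R+1$ consecutive matrices $\mathsf\Delta$ tend to zero. The cone condition follows, and the expansion in $\xi$ changes by $o(1)$. Hence $X$ is realized for small $\kappa$.

### D. Removing the idealizations

*Ground* – Replace the ground by an ordinary node with small mass $m_G<\eta/2$ and $b_G=m_G^{-2}$, linked according to Eq. (8). With $Y=m_Gy_G$, its equations in the original time are

$$m_G\dot x_G=\sum_im_iw_{iG}(x_i-x_G)-Y+m_Gf(x_G),\qquad m_G\dot Y=x_G-m_GcY.$$

For $m_G=0$, the right-hand sides are affine in $(x_G,Y)$, with negative trace and determinant $1$. Their zero has $x_G=0$. Fenichel's theorem [15] gives a strongly attracting invariant manifold on which $x_G=O(m_G)$, together with any fixed number of derivatives, uniformly for $0\le c\le1$. On this manifold, the other nodes obey their previous equations up to a small smooth perturbation.

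*Finite recovery rate* – Replace every $\beta_i=0$ by a small positive value, and then take $c$ small. By Lemma 1, the return map of the actual flow realizes $X$, with all fast variables as additional contracting directions.

*Unweighted graph* – Perturb the weights to rational values, preserving Eq. (8). We now replace nodes by synchronous clusters, as in Ref. [21].

Choose an integer $\Omega$ with $\Omega m_j\ge w_{ij}$ for all $i,j$ and $\Omega\min_im_i\ge\max f'+c$. Choose $n_0$ such that all $n_i=m_in_0$ and $d_{ij}=w_{ij}n_0/\Omega$ are integers, and set $k=\Omega/n_0$. Replace node $i$ by a clique of $n_i$ units with $b=c\beta_i$. Since $n_id_{ij}=n_jd_{ji}$ and $d_{ij}\le n_j$, cliques $i$ and $j$ can be joined by a simple bipartite graph with degrees $d_{ij}$ and $d_{ji}$.

On states that are constant on each clique, Eq. (1) is exactly the weighted network. Variations $(\hat x,\hat y)$ with zero sum on every clique form an invariant complement. On this complement, $k$ times the graph Laplacian is at least $\Omega\min_im_i$. Consequently, $\mathcal E=\sum_i(\hat x_i^2+\hat y_i^2/b_i)$ satisfies

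$$\dot{\mathcal E}\le-2c\,\mathcal E.$$

All new directions are therefore uniformly contracting.

We have obtained a locally maximal hyperbolic set $\Lambda$ of Eq. (1), conjugate on the section to $\Sigma_J$. Its unstable curves contain points that leave the boxes, so it is not an attractor.

Property 1 follows from the choice of masses. Property 2 follows from Lemmas 1 and 2, with $s_t$ the times at which the clock passes the phase $s_0$. Measuring the expansion in $\xi$ changes $\varphi$ only by a coboundary, so Lemma 4(b) gives properties 3 and 4. All the conditions used are open, and $n_0$ can be replaced by any multiple. This proves the theorem. ∎

## VI. Discussion

The saddle $\Lambda$ has the structure proposed in Ref. [1]. Each pattern occupies a union of boxes, and each switching passes through the thin boxes on which the encoded pattern changes. These play the role of the channels described there. Reciprocity is overcome by a difference of scales: the medium is triggered by a forcing of order $\kappa^2$, and its reaction enters the pacemaker's variational equation only at order $\kappa$.

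The theorem also bears on two questions raised in Ref. [1]. The first concerns topology. In the lattice-based networks studied there, switching between all three patterns required a two-dimensional geometry dominated by short-range links. Equation (1) itself does not require this, since our medium has no underlying lattice.

The second concerns system size. The mean lifetime of the transient can be made arbitrarily long. However, each of our networks also belongs to a sequence with $n\to\infty$ and constant $\gamma>0$. Growth of the network alone therefore need not make the switching permanent.

The result has limits. We do not prove that the particular small-world network of Ref. [1] has a hyperbolic saddle. Our graphs are designed and dense, and we give no bounds on $n$ or on how small $c$ must be. The pacemaker needs values of $b_i/c$ outside the range used in Ref. [1], and it contains excited units even during pattern A. The waves are timed by the pacemaker and do not propagate through links within the medium. Finally, the statistics are controlled on windows of arbitrary but fixed length, and we do not determine where trajectories go after they escape.

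## VII. Conclusions

Self-induced pattern switching on a chaotic saddle provably occurs in undirected FitzHugh–Nagumo networks. For slow recovery, every stationary firing statistics compatible with the refractory time can be approximated in this way, robustly and on almost the whole network. The three patterns and the second-order Markov law reported in Ref. [1] are one instance.

## Appendix: Proof of Lemma 1

Away from folds, both claims follow from Fenichel theory [15] and smooth dependence along the fast connections. Convergence of orbits through folds is the Pontryagin–Mishchenko theorem [13]. It remains to control derivatives near a fold.

Project along the strong stable fibers onto a center manifold. The preparation theorem and a change of time give

$$\dot z=Q:=v+z^2+cH(z,Y,c),\qquad \dot Y=cG(z,Y,c).$$

Here $v$ is the first component of the slow variable $Y$, and $G_1>0$ by transversality. For $c=0$, the slow motion on $v=-z^2$ obeys $dY/dz=-2zG/G_1$. This equation is smooth up to the fold, which proves the first claim.

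Fix a small $\varrho>0$. For small $c$, orbits reach $z=-\varrho$ exponentially close, in $C^1$, to the attracting slow manifold. On that manifold, $v=-\varrho^2+O(c)$ in $C^1$, and $Q$ is positive and of order $c$. Since $\dot Q=(2z+O(c))Q+cG_1+O(c^2)$, the ratio $\alpha=c/Q$ stays positive and bounded until $z=\varrho$.

We may thus use $z$ as time, so that $dY/dz=\alpha G$. As $v$ changes by $O(\varrho^2)$ during the passage, $\int\alpha\,dz=O(\varrho^2)$. A variation $\zeta$ of $Y$ satisfies

$$\frac{d\zeta}{dz}=-\frac{\alpha^2}{c}\,G\,\zeta_1+O(\alpha|\zeta|).$$

The first component is damped, because $G_1>0$. Integrating the equation for $|\zeta_1|$ gives

$$\int_{-\varrho}^{\varrho}\frac{\alpha^2}{c}\,G_1|\zeta_1|\,dz\le|\zeta_1(-\varrho)|+O(\varrho^2)\sup|\zeta|.$$

The initial value $\zeta_1(-\varrho)$ vanishes as $c\to0$, and $|G|/G_1$ is bounded. Hence the passage from $z=-\varrho$ to $z=\varrho$ changes $\zeta$ by $O(\varrho^2)\sup|\zeta|+o(1)$. The singular passage obeys the same bound. Letting first $c\to0$ and then $\varrho\to0$ proves convergence in $C^1$. ∎
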